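\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[Domains of holomorphy]{Domains of holomorphy for Banach representations and automorphic forms of simple Lie groups}
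\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a connected non-compact simple Lie group with maximal compact subgroup $K$, and assume that $G$ lies in a simply connected complexification $G_\C$. Let $(\pi,E)$ be any continuous representation of $G$ on a complex Banach space. For a $K$-finite analytic vector $v$ we ask how far the orbit map
$$f_v:G\to E,\quad g\mapsto\pi(g)v$$
can be continued into $G_\C$. We call a domain $D\supset G$ the \emph{domain of existence} of a function on $G$ if the function extends holomorphically to $D$ and cannot be continued across any point of $\partial D$. Such a $D$ contains every domain $D'\supset G$, invariant or not, to which the function extends. The answer requires neither irreducibility nor admissibility (see Theorem \ref{mt} and Proposition \ref{all}):

\begin{thm}\label{A}
Let $v\neq0$ be a $K$-finite analytic vector in a Banach representation of $G$, and let $V=\U(\gf_\C)v$. Then $f_v$ has a domain of existence $D_v\subseteq G_\C$, namely:
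\begin{enumerate}
\item $D_v=G_\C$ if $\dim V<\infty$.
\item $D_v=\Xi^+K_\C$ if $G$ is Hermitian, $\dim V=\infty$ and $(\pf^+)^nv=0$ for some $n$.
\item $D_v=\Xi^-K_\C$ if $G$ is Hermitian, $\dim V=\infty$ and $(\pf^-)^nv=0$ for some $n$.
\item Otherwise $D_v=G\exp(i\omega_v)K_\C$ for an open, convex, Weyl group invariant neighborhood $\omega_v\subseteq\Omega$ of $0$. If moreover $v$ is $\Zc(\gf)$-finite, then $D_v=\Xi K_\C$.
\end{enumerate}
Every open, convex, Weyl group invariant neighborhood of $0$ in $\Omega$ occurs in {\rm(4)}, already for a unitary representation.
\end{thm}

Here $\Xi=G\exp(i\Omega)K_\C/K_\C$ is the crown domain, $\Xi^\pm K_\C=GK_\C P^\pm$, and $\Zc(\gf)$ is the center of $\U(\gf_\C)$.

A single matrix coefficient of $v$ may extend beyond $D_v$; spherical functions do. Our second result says that automorphic forms never do (see Section \ref{auto}):

\begin{thm}\label{B}
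Let $\Gamma<G$ be a lattice and $\varphi\ne0$ an automorphic form on $\Gamma\backslash G$. Then the scalar function $\varphi$ has a domain of existence. It is $G_\C$, $\Xi^+K_\C$, $\Xi^-K_\C$ or $\Xi K_\C$, according as $\U(\gf_\C)\varphi$ falls under case {\rm(1)}, {\rm(2)}, {\rm(3)} or {\rm(4)} above.
\end{thm}

The extension of orbit maps to the crown is due to Kr\"otz and Stanton \cite{KS1,KS2}. For irreducible unitary representations, the maximal $G\times K_\C$-invariant domain was found by Kr\"otz \cite{Kr}, after the spherical case \cite{KOS} and the case of $\mathrm{Sl}(2,\R)$ \cite{KO}. He conjectured the same answer for all irreducible admissible Banach representations. Liu and Parthasarathy \cite{LP} confirmed this for uniformly bounded representations on uniformly convex, uniformly smooth spaces, if $G$ is non-Hermitian or $\pi$ has a highest or lowest weight. Theorem \ref{A} contains the full conjecture (Corollary \ref{conj}). Theorem \ref{B} may be compared with recent work of Gimperlein and Kr\"otz \cite{GiK}, who characterize the eigenfunctions on $G/K$ which extend to certain $K$-invariant enlargements of $\Xi$.

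The proofs in \cite{KO,Kr,LP} deduce properness of the $G$-action from the decay of matrix coefficients, which is not available here. We use instead that $\pi(g)$ grows with one fixed exponent, and we compare this exponent with the growth of $K_\C$ on all $K$-types of $V$.

\section{Notation}

We write $\gf=\kf+\pf$ for the Cartan decomposition, $\theta$ for the holomorphic extension of the Cartan involution, and a bar for the conjugation with respect to $G$. Let $X_\C=G_\C/K_\C$, with base point $x_0$. Fix a maximal abelian $\af\subset\pf$, with roots $\Sigma$ and Weyl group $\W$, and an Iwasawa decomposition $G=NAK$. The spectral radius $\varrho(Y)$ of $\ad Y$ is a norm on $\pf$ and on $i\kf$. Put
$$\hat\Omega=\{Y\in\pf\mid\varrho(Y)<\pi/2\},\qquad\Omega=\hat\Omega\cap\af,\qquad\Xi=G\exp(i\Omega)\cdot x_0 .$$
By \cite{AG}, the map
\begin{equation}\label{polar}
(G\times\hat\Omega\times K_\C)/K\to\Xi K_\C,\qquad[g,Y,k]\mapsto g\exp(iY)k
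\end{equation}
is a diffeomorphism, where $l\in K$ sends $(g,Y,k)$ to $(gl^{-1},\Ad(l)Y,lk)$. For an open convex $\W$-invariant neighborhood $\omega\subseteq\Omega$ of $0$ we set
$$D(\omega)=G\exp(i\omega)K_\C .$$
By Kostant's convexity theorem, $\hat\omega=\Ad(K)\omega$ is open and convex. So $D(\omega)$ is a domain. It is \emph{locally connected} at each of its boundary points in $\Xi K_\C$, meaning that the point has arbitrarily small neighborhoods whose intersection with $D(\omega)$ is connected.

The crown is the connected component of $x_0$ in $\bigcap_{k\in K}kN_\C A_\C\cdot x_0$, see \cite[Sect.~2]{FH}. The Iwasawa projection extends to a holomorphic map $\log a:\Xi\to\af_\C$, and by \cite{GK}
\begin{equation}\label{conv}
\Im\log a(g\exp(iY)\cdot x_0)\in\operatorname{conv}(\W Y)\qquad(g\in G,\ Y\in\Omega).
\end{equation}

For $z\in G_\C$ let $\|z\|$ be the operator norm of $\Ad(z)$ for the inner product given by the Killing form and the compact form $\kf+i\pf$. This function is proper, submultiplicative, invariant under inversion, and equal to $1$ on $K$ and on $\exp(i\pf)$. For each Banach representation there are $C,d>0$ with
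\begin{equation}\label{growth}
C^{-1}\|g\|^{-d}\|w\|\le\|\pi(g)w\|\le C\|g\|^d\|w\|\qquad(g\in G,\ w\in E).
\end{equation}

A holomorphic map $F$ on a domain $D$ \emph{continues across} $z\in\partial D$ if there are an open neighborhood $U$ of $z$, a component $U'$ of $U\cap D$ with $z$ in its closure, and a holomorphic map on $U$ which agrees with $F$ on $U'$.

An analytic $E$-valued map $F$ extends holomorphically to a domain as soon as all $\lambda\circ F$, $\lambda\in E'$, do. Indeed, the closed graph theorem gives an $E''$-valued extension, whose image in $E''/E$ vanishes by the identity theorem. In particular Bochner's tube theorem holds for $E$-valued maps. We also recall that closed sets of $(2n-1)$-dimensional Hausdorff measure zero in complex dimension $n$ are removable for locally bounded holomorphic functions.

\subsection{The example of $\mathrm{SU}(1,1)$}

Call $0\neq e\in\pf_\C$ \emph{normal} if $h=[e,\bar e]$ satisfies $[h,e]=2e$. Then $h\in i\kf$, and $e,h,\bar e$ span the complexification of a subalgebra $\mathfrak{su}(1,1)$ of $\gf$. They correspond to the matrices
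$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
Put $a_t=\exp(t(e+\bar e))\in G$, and $c^h=\exp(\log(c)h)\in K_\C$ for $c>0$. Matrix multiplication gives, for $0\le r<1$,
\begin{align}
\exp(re)&=a_t\exp(-r\bar e)(\cosh t)^h,&&r=\tanh t,\label{id1}\\
\exp(re)&=a_\tau\exp(y(e-\bar e))(\cos2y)^{-h/2},&&r=\sin2y,\label{id2}
\end{align}
where $0\le y<\pi/4$ and $\tanh\tau=\tan y$.

A \emph{regular pair} $(Y',e)$ consists of a normal $e$ and an element $Y'\in\pf$ commuting with $e$, such that
$$Y'-iy(e-\bar e)\in\hat\Omega\qquad(0\le y<\pi/4).$$
Then $(Y',-\bar e)$ is a regular pair too. By (\ref{id2}) and conjugation with $\exp(i\R h)\subset K$, both $\exp(iY')\exp(\zeta e)$ and $\exp(iY')\exp(\zeta\bar e)$ lie in $\Xi K_\C$ for $|\zeta|<1$. The points of $G\exp(iY')\exp(e)\cdot x_0$ will be called \emph{regular points}.

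\subsection{Hermitian groups}\label{herm}

If $G$ is not Hermitian, the $K$-module $\pf_\C$ is irreducible. If $G$ is Hermitian, it is the sum of two inequivalent irreducible modules $\pf^\pm$. We then put $P^\pm=\exp\pf^\pm$ and $\Xi^\pm=GK_\C P^\pm/K_\C$. Both domains contain $\Xi$, see \cite[Sect.~4]{Kr}.

We need the following facts on the Harish-Chandra realization \cite{W}. There are normal root vectors $e_1,\dots,e_\ell\in\pf^-$, belonging to strongly orthogonal long roots, such that
$$\Xi^+K_\C=\exp(\mathcal D)K_\C P^+,\qquad\mathcal D=\Ad(K)\Big\{\sum t_je_j\ \Big|\ -1<t_j<1\Big\},$$
and $\mathcal D$ is a bounded convex domain in $\pf^-$. Hence $\Xi^+K_\C$ is locally connected at all its boundary points. The $K$-orbits of the points with exactly one $|t_j|=1$ are dense in $\partial\mathcal D$. Therefore $\bigcup_jG\exp(e_j)K_\C P^+$ is dense in $\partial(\Xi^+K_\C)$. As the roots are long, $\varrho(i(e_j-\bar e_j))=2$, so that $(0,e_j)$ is a regular pair. The same holds with the signs $\pm$ interchanged.

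\section{Remarks on the boundary of $\Xi$}

\subsection{Sequences tending to the boundary}

For Theorem \ref{A} we need only one fact about $\partial\Xi$.

\begin{lem}\label{seq}
Let $z\in\partial D(\omega)\setminus\Xi K_\C$. Let $U$ be an open neighborhood of $z$ and $U'$ a component of $U\cap D(\omega)$ with $z$ in its closure. Then there is a sequence $z_j=g_j\exp(iY_j)k_j$ in $U'$, with $g_j\in G$, $Y_j\in\omega$, $k_j\in K_\C$, such that $z_j\to z$, $\|k_j\|\to\infty$ and $\|g_j\|\le C\|k_j\|$.
\end{lem}

\begin{proof}
Take any sequence $z_j=g_j\exp(iY_j)k_j\to z$ in $U'$. Since $\|z_j\|$ is bounded, $\|g_j\|$ and $\|k_j\|$ are comparable. If $(g_j)$ is unbounded, a subsequence will do.

Otherwise $z=g\exp(iY)k$ with $Y$ in the closure of $\Omega$. As $z\notin\Xi K_\C$, there is a root with $\alpha(Y)=\pi/2$. Choose $0\ne Z\in\gf^\alpha$ and put $S=\Ad(g)(Z-\theta Z)\in\gf$. Then
$$T:=\Ad(z^{-1})S=-i\Ad(k^{-1})(Z+\theta Z)\in\kf_\C .$$
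So the flow $c_s(w)=\exp(sS)w\exp(-sT)$ preserves $D(\omega)$ and fixes $z$. Choose $j(n)$ so large that the path $c_s(z_{j(n)})$, $0\le s\le n$, stays in $U$ and within distance $1/n$ of $z$. Then it stays in $U'$. The endpoints tend to $z$, and their $G$-components $\exp(nS)g_{j(n)}$ tend to infinity because $0\neq Z-\theta Z\in\pf$.
\end{proof}

\subsection{Regular points}

The next result is used for Theorem \ref{B} only. It is a variant of the theorem of Fels and Huckleberry that generic boundary points are dense and admit $Q_2$-slices \cite[Sect.~4]{FH}; see also \cite[Sect.~3]{Kr}. We include a proof because we have to know from which side $\Xi$ approaches such a point. The map $\eta$ below is adapted from \cite[Sect.~3]{FH}.

\begin{prop}\label{reg}
Let $U\subseteq X_\C$ be a domain not contained in $\Xi$, and let $U'$ be a component of $U\cap\Xi$. Then some regular point has a neighborhood $U_1\subseteq U$ with $U_1\cap\Xi\subseteq U'$.
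\end{prop}

\begin{proof}
Let $n=\dim_\C X_\C$ and $\ell=\dim\af$. For $x=z\cdot x_0$ put $\theta_x=\Ad(z)\theta\Ad(z)^{-1}$ and $\eta(x)=\theta_x\theta_{\bar x}$. Then
\begin{equation}\label{eta}
\eta(g\exp(iY)\cdot x_0)=\Ad(g\exp(4iY)g^{-1}).
\end{equation}
Each $x\in\partial\Xi$ is a limit of points $x_j=g_j\exp(iY_j)\cdot x_0$, where the $Y_j\in\Omega$ lie in the closed positive chamber and converge to some $Y$. Call $x$ \emph{generic} if this is possible with $Y$ in the open chamber.

\smallskip
\emph{Step 1: $Y\in\partial\Omega$.} As $N_\C A_\C K$ is Zariski dense in $G_\C$, we may translate by $K$ and assume that $x$ lies in the open orbit $N_\C A_\C\cdot x_0$. On this orbit $N_\C A_\C$ acts properly, its stabilizers being finite. Write $g_j=b_j\kappa_j\in(NA)K$. If $Y\in\Omega$, the points $\kappa_j\exp(iY_j)\cdot x_0$ stay in a compact subset of $\Xi\subset N_\C A_\C\cdot x_0$. Then $(b_j)$ is bounded and $x\in\Xi$, a contradiction.

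\smallskip
\emph{Step 2: the non-generic points lie in a semialgebraic set of dimension at most $2n-2$.} Let $\chi(x)$ be the characteristic polynomial of $\eta(x)$. By Step 1 and (\ref{eta}), $\chi$ maps the non-generic points into a semialgebraic set of dimension at most $\ell-2$ (empty if $\ell=1$).

By Richardson \cite{R}, each fiber of the quotient map $X_\C\to X_\C/\!/K_\C$ meets $A_\C\cdot x_0$ and has dimension $n-\ell$. The characteristic polynomial of $\theta_x\theta$ is $K_\C$-invariant and finite-to-one on $A_\C\cdot x_0$, so its fibers have dimension $n-\ell$ too. By $G_\C$-invariance, the characteristic polynomial of $\theta_x\theta_y$ has fibers of complex dimension $2n-\ell$ on $X_\C\times X_\C$. The fibers of $\chi$ embed into these as totally real subsets via $x\mapsto(x,\bar x)$. So they have real dimension at most $2n-\ell$, and the claim follows.

\smallskip
\emph{Step 3: generic points are limits of regular points.} Let $\beta$ be the highest root and $H_\beta\in\af$ its coroot. Here $\beta(Y)=\pi/2$, while $0<\alpha(Y)<\pi/2$ for the other positive roots. So the fixed space of $\Ad(\exp 4iY)$ is the complexification of $\lf=\mathfrak z_\gf(\af)+\gf^\beta+\gf^{-\beta}$. Let $P$ be the orthogonal projection onto $\lf$. For large $j$, the operator $\Ad(g_j)P\Ad(g_j)^{-1}$ is the spectral projection of $\eta(x_j)$ for a fixed small disc around $1$. Hence it converges.

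Use Mostow's decomposition $G=K\exp(\pf\cap\lf^\perp)\exp(\pf\cap\lf)$ from \cite{Mo} to write $g_j=\kappa_j\exp(Z_j)l_j$. The $\Ad(l_j)$ commute with $P$. Since $P$ and $\ad Z_j$ are symmetric, diagonalizing $\ad Z_j$ and using $\cosh 2c\ge2c^2$ gives
$$\|e^{\ad Z_j}Pe^{-\ad Z_j}\|_{\rm HS}^2\ge2\|[\ad Z_j,P]\|_{\rm HS}^2 .$$
For $0\neq Z\in\pf\cap\lf^\perp$ we have $[\ad Z,P]Y=[Z,Y]\ne0$. So $(Z_j)$ is bounded. After passing to a subsequence and translating $x$ by $G$, we may assume $g_j=l_j$.

The spaces $\gf^{\pm\beta}$ generate a subalgebra $\gf_1\simeq\mathfrak{so}(1,m+1)$, $m=\dim\gf^\beta$, which commutes with $\ker\beta$. Let $G_1$ be its analytic subgroup. Then
$$l_j\exp(iY_j)=\exp(A_j+iY_j')s_j,\qquad s_j\in G_1\exp(iy_jH_\beta),$$
where $A_j,Y_j'\in\ker\beta$, $Y_j'\to Y'$ and $y_j\to\pi/4$. The operators
$$\theta_{x_j}\theta=\Ad\big(\exp(2A_j+2iY_j')s_j\theta(s_j)^{-1}\big)$$
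are bounded. Their determinants on the weight spaces of $\ker\beta$ in $\gf_\C$ do not involve $s_j$, and they show that $(A_j)$ is bounded. Thus $s_j\theta(s_j)^{-1}$ is bounded, and as before we may assume $A_j=0$.

Let $\eps_0\in\R^{1,m+1}$ be the future unit timelike vector fixed by $\gf_1\cap\kf$. The complex quadric through $\eps_0$ maps continuously and equivariantly to $X_\C$, with $\eps_0\mapsto x_0$. We have $H_\beta\eps_0=2\eps_1$ with $\eps_1$ a unit spacelike vector, and
$$\exp(iyH_\beta)\eps_0=\cos(2y)\eps_0+i\sin(2y)\eps_1 .$$
Now $s_j\theta(s_j)^{-1}$ acts as the product of the reflections in $s_j\eps_0$ and $\eps_0$, so $s_j\eps_0$ is bounded. A limit point has the form $\xi+i\xi'$, with $\xi$ future lightlike or zero, and $\xi'$ a unit spacelike vector orthogonal to $\xi$.

Points with $\xi=0$ are limits of points with $\xi\ne0$, so assume $\xi\neq 0$. Applying $G_1$ we achieve $\xi'=\eps_1$ and $\xi=\eps_0+\eps_2$, where $\eps_2$ is a unit vector orthogonal to $\eps_0$ and $\eps_1$. The element $e\in(\gf_1\cap\pf)_\C$ with $e\eps_0=\eps_2+i\eps_1$ is normal. It satisfies $e-\bar e=iH_\beta$ and $\exp(e)\eps_0=\xi+i\xi'$. The corresponding point of $X_\C$ is $\exp(iY')\exp(e)\cdot x_0$. Finally, $(Y',e)$ is a regular pair, since the open segment between $Y=Y'+\frac\pi4H_\beta$ and its reflection $Y'-\frac\pi4H_\beta$ lies in $\Omega$.

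\smallskip
\emph{Step 4: regular points are limits of points outside the closure of $\Xi$.} On this closure the spectrum of $\eta$ lies in the unit circle, by (\ref{eta}). On the other hand,
$$\eta(\exp(iY')\exp(re)\cdot x_0)=\Ad\big(\exp(4iY')\exp(2re)\exp(-2r\bar e)\big).$$
In $\mathrm{Sl}(2,\C)$ the product of the last two factors has trace $2-4r^2$. For $r>1$ this is less than $-2$, so $\eta$ has an eigenvalue off the unit circle on the span of $e,h,\bar e$. In particular, regular points belong to $\partial\Xi$.

\smallskip
\emph{Step 5: conclusion.} The set $\Xi$ is semialgebraic, since $G$ and $\exp(i\Omega)$ are. Shrinking $U$ around a point of $U\cap\partial U'$, we may assume that $U$ is semialgebraic. Then so is $B=U\cap\partial U'\subseteq\partial\Xi$.

Suppose that $\dim B\le2n-2$. Then $U\setminus B$ is connected and therefore equals $U'$. Let $k\in K$. By (\ref{conv}), $\log a(kx)$ has bounded imaginary part on $U'$. So it extends holomorphically to $U$, as one sees by composing its coordinates with a Cayley transform. Now $a(kx)^{-1}kx\in N_\C\cdot x_0$ for $x\in U'$, and orbits of unipotent groups on affine varieties are closed. Hence $kU\subseteq N_\C A_\C\cdot x_0$ for all $k$. This forces $U\subseteq\Xi$, a contradiction.

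Thus $\dim B=2n-1$. By Step 2, some point of $B$ has a neighborhood $U_1\subseteq U$ in which $\partial\Xi$ is a smooth hypersurface of generic points, cutting $U_1$ into two connected halves. One half meets $U'$ and so lies in $U'$. By Step 3 the hypersurface contains a regular point. By Step 4 the other half is then disjoint from $\Xi$.
\end{proof}

\section{Representation theory}

Fix a Banach representation $(\pi,E)$ and a $K$-finite analytic vector $v\neq0$. Let $V_0$ be the span of $\pi(K)v$. The $(\gf,K)$-module $V=\U(\gf_\C)v$ consists of analytic vectors, and the action of $K$ on it extends to $K_\C$. It need not be admissible.

Suppose that $f_v$ extends to a $G\times K_\C$-invariant domain. Applying left invariant differential operators, we obtain extensions of all $f_u$, $u\in V$. They are linear in $u$, and the identity theorem gives
\begin{equation}\label{eq}
f_u(gzk)=\pi(g)f_{\pi(k)u}(z)\qquad(g\in G,\ k\in K_\C).
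\end{equation}
In the same way, if $f_v$ continues across a boundary point, then all $f_u$ do, with the same $U$ and $U'$.

\subsection{The four cases}

Filter $V$ by the spaces $\U_n(\gf_\C)V_0$. Then $\operatorname{gr}V$ is a $K$-equivariant $S(\pf_\C)$-module generated by $V_0$. Put
$$\qf=\{Z\in\pf_\C\mid Z\text{ acts nilpotently on }\operatorname{gr}V\},$$
the space of linear forms vanishing on the associated variety of $V$. It is a $K$-submodule, hence one of $\pf_\C,\pf^+,\pf^-,0$. By the next lemma, these are the four cases of Theorem \ref{A}, in this order.

\begin{lem}\label{alg}
The following assertions hold:
\begin{enumerate}
\item If $Z\in\pf_\C$ and $Z^nV_0=0$ for some $n$, then $Z\in\qf$.
\item If the eigenvalues of $H\in i\kf$ on $V$ are bounded above, then $\qf$ contains each $Z\in\pf_\C$ with $[H,Z]=cZ$, $c>0$.
\item $\qf=\pf_\C$ if and only if $\dim V<\infty$.
\item For Hermitian $G$, $\pf^\pm\subseteq\qf$ if and only if $(\pf^\pm)^nv=0$ for some $n$.
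\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (3) hold because the finite-dimensional space $V_0$ generates $\operatorname{gr}V$ over the commutative algebra $S(\pf_\C)$. From (1) we get (2) and the ``if'' part of (4). If $\pf^+\subseteq\qf$, then $\operatorname{gr}V$ is finitely generated over $S(\pf^-)$. So the central element of $i\kf$ which acts by $\pm1$ on $\pf^\pm$ has eigenvalues bounded above on $V$. This gives $(\pf^+)^nv=0$ for large $n$. The case of $\pf^-$ is symmetric.
\end{proof}

\subsection{Extension inside the crown}

For $u\in V_0$ put $\phi_u(Z)=\pi(\exp Z)u$, $Z\in\af$. Let $\omega_v$ be the union of all open convex neighborhoods $\omega\subseteq\Omega$ of $0$ such that all $\phi_u$ extend holomorphically to $\af+i\omega$. The relation
\begin{equation}\label{tube}
\phi_u(Z_1+Z)=\pi(\exp Z_1)\phi_u(Z)\qquad(Z_1\in\af)
\end{equation}
spreads an analytic continuation of $\phi_u$ near a point $iY$ to the tube over a ball around $Y$. Taking $Y=0$, we see that $\omega_v$ is non-empty. It is $\W$-invariant, and it is convex by Bochner's theorem.

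For unitary representations and $\omega_v=\Omega$, the first assertion below is in \cite[Prop.~3.5]{FNO}. The link between convexity and invariant Stein subdomains of $\Xi$ is known from \cite{GK} and \cite[Rem.~5.3]{GI}.

\begin{prop}\label{ext}
The map $f_v$ extends holomorphically to $D(\omega_v)$, and it continues across no point of $\partial D(\omega_v)\cap\Xi K_\C$. If $v$ is $\Zc(\gf)$-finite, then $\omega_v=\Omega$.
\end{prop}

\begin{proof}
The vector $\phi_u(iY)$ is the value at $t=i$ of the continuation of $t\mapsto\pi(\exp tY)u$. This description makes sense for all $Y\in\hat\omega_v$, and it is $K$-equivariant in $(u,Y)$. It is continuous in $Y$, because $K\times\omega_v\to\hat\omega_v$ is a proper surjection. By (\ref{polar}), the formula
$$F(g\exp(iY)k)=\pi(g)\phi_{\pi(k)v}(iY)$$
defines a continuous extension of $f_v$ to $D(\omega_v)$.

Consider the functionals $\lambda=\lambda_0\circ\pi(\psi)$ with $\lambda_0\in E'$ and $\psi\in C_c^\infty(G)$. They form a $G$-stable set which separates points. By Morera's theorem it suffices to show that each $\lambda\circ F$ is holomorphic. The map $g\mapsto\lambda\circ\pi(g)\in E'$ is smooth. Let $\lambda_S$ be its derivative at the identity in the direction $S\in\gf$, extended $\C$-linearly to $S\in\gf_\C$. For $u\in V_0$, $H\in\af_\C$ and $T\in\kf_\C$, the identities
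$$\partial_H\lambda(\phi_u(Z))=\lambda_H(\phi_u(Z)),\qquad\lambda(\phi_{Tu}(Z))=\lambda_{\Ad(\exp Z)T}(\phi_u(Z))$$
hold for $Z\in\af$, hence on $\af+i\omega_v$. So for any smooth curve $(g(s),Y(s),k(s))$ in $G\times\omega_v\times K_\C$, with image $z(s)=g(s)\exp(iY(s))k(s)$, we have
$$\tfrac d{ds}\lambda(F(z))=\lambda_{\dot zz^{-1}}(F(z)).$$
The right side is $\C$-linear in $\dot z$. By (\ref{polar}), the map $(g,Y,k)\mapsto g\exp(iY)k$ is a submersion wherever no root vanishes on $Y$. Hence $\lambda\circ F$ is holomorphic on the image of that set. The complement is a finite union of submanifolds of real codimension at least two, and it is removable.

Suppose that $f_v$ continues across $g\exp(iY)k$ with $Y\in\Omega\cap\partial\omega_v$. By local connectedness and (\ref{eq}), all $f_u$ extend to a neighborhood of $\exp(iY)$. By (\ref{tube}), all $\phi_u$ extend to $\af+i(\omega_v\cup B)$ for a ball $B\subseteq\Omega$ around $Y$. Bochner's theorem yields $Y\in\omega_v$, a contradiction.

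Finally, every right $K$-finite and $\Zc(\gf)$-finite smooth function on $G$ extends holomorphically to $\Xi K_\C$ (\cite{KSch}; see the appendix of \cite{Si} for this formulation). If $v$ is $\Zc(\gf)$-finite, this applies to all $\lambda\circ f_u$ with $\lambda\in E'$, and so $\omega_v=\Omega$.
\end{proof}

\subsection{A lower bound}

What matters in the next lemma is that the exponent $d$ is the one in (\ref{growth}), whatever $V'$ is.

\begin{lem}\label{low}
For every finite-dimensional $K$-submodule $V'\subseteq V$ there is $c>0$ such that
$$\|f_u(g\exp(iY)k)\|\ge c\,\|g\|^{-d}\,\|\pi(k)u\|$$
for all $u\in V'$, $g\in G$, $Y\in\omega_v$ and $k\in K_\C$.
\end{lem}

\begin{proof}
By (\ref{eq}) and (\ref{growth}) we may take $g=k=1$. Choose $\eps>0$ such that $-\eps\Omega$ is relatively compact in $\omega_v$. On the strip $-\eps\le\Re\tau\le1$ consider $\Psi(\tau)=e^{\tau^2}f_u(\exp(i\tau Y))$. As $\Omega$ is bounded, (\ref{eq}) and (\ref{growth}) give
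$$\|\Psi(\tau)\|\le C\|f_u(\exp(i\Re(\tau)Y))\|$$
with $C$ independent of $\tau$, $u$ and $Y$. By the three lines theorem,
$$\|u\|\le C\,\|f_u(\exp(-i\eps Y))\|^{\frac1{1+\eps}}\,\|f_u(\exp iY)\|^{\frac\eps{1+\eps}} .$$
By compactness, $\|f_u(\exp(-i\eps Y))\|\le C'\|u\|$ for all $u\in V'$ and $Y\in\Omega$. The lemma follows.
\end{proof}

\subsection{The classification}

\begin{thm}\label{mt}
The orbit map $f_v$ has a domain of existence $D_v$, namely:
\begin{enumerate}
\item $D_v=G_\C$ if $\qf=\pf_\C$.
\item $D_v=\Xi^+K_\C$ if $\qf=\pf^+$.
\item $D_v=\Xi^-K_\C$ if $\qf=\pf^-$.
\item $D_v=D(\omega_v)$ if $\qf=0$. This is $\Xi K_\C$ if $v$ is $\Zc(\gf)$-finite.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), the finite-dimensional module $V$ integrates to $G_\C$.

Next let $\qf=0$. By Proposition \ref{ext}, it remains to exclude that $f_v$ continues across some $z\in\partial D(\omega_v)\setminus\Xi K_\C$. Suppose it does, and take $z_j=g_j\exp(iY_j)k_j$ from Lemma \ref{seq}. For every $u\in V$ the sequence $f_u(z_j)$ converges. So Lemma \ref{low} gives, for every finite-dimensional $K$-submodule $V'$,
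\begin{equation}\label{key}
\|\pi(k_j)|_{V'}\|\le C_{V'}\|k_j\|^d .
\end{equation}
Let $\tf\subseteq\kf$ be maximal abelian, and write $k_j\in K\exp(H_j)K$ with $H_j\in i\tf$. Then $\|k_j\|=e^{\varrho(H_j)}$, so $\varrho(H_j)\to\infty$. We may assume that $H_j/\varrho(H_j)\to H\neq0$.

Let $\mu$ be any $\tf$-weight of $V$, and choose $V'$ having this weight. By (\ref{key}), $\mu(H_j)\le d\varrho(H_j)+C_\mu$, and hence $\mu(H)\le d$. So the eigenvalues of $H$ on $V$ are bounded above. Since $\gf=\pf+[\pf,\pf]$, the operator $\ad H$ is non-zero on $\pf_\C$. It is Hermitian of trace zero there, so it has a positive eigenvalue. Lemma \ref{alg}(2) gives $\qf\ne0$, a contradiction.

Now let $\qf=\pf^+$; case (3) is symmetric. Then $V$ is a union of finite-dimensional holomorphic $K_\C P^+$-modules. As $G\cap K_\C P^+=K$, we may define
$$f_u(gp)=\pi(g)\pi(p)u\qquad(g\in G,\ p\in K_\C P^+,\ u\in V).$$
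Since $\gf+\kf_\C+\pf^+=\gf_\C$, this map is smooth on $\Xi^+K_\C$, and its derivative along the left invariant vector field $S\in\gf_\C$ is $f_{Su}$. So it is holomorphic.

Suppose that $f_v$ continues across some boundary point. By Subsection \ref{herm} and $G\times K_\C P^+$-equivariance, all $f_u$ then extend to a neighborhood of $\exp(e)$ for some normal $e\in\pf^-$. Let $0\neq u\in V$ with $hu=mu$, where $h=[e,\bar e]$. By (\ref{id1}),
$$f_u(\exp(re))=(\cosh t)^m\,\pi(a_t)\,\pi(\exp(-r\bar e))u,\qquad r=\tanh t .$$
Here $\bar e\in\pf^+$, so $\|\pi(\exp(-r\bar e))u\|$ is bounded away from zero for $0\le r\le1$. Moreover $\|a_t\|=e^{2t}$. The left side stays bounded as $t\to\infty$, so (\ref{growth}) forces $m\le2d$. By Lemma \ref{alg}(2) we get $e\in\qf=\pf^+$, a contradiction.
\end{proof}

\begin{cor}\label{conj}
Let $\pi$ be an irreducible admissible Banach representation. Then the orbit maps of all non-zero $K$-finite vectors have the same domain of existence. It is $G_\C$ if $\pi$ is finite dimensional, $\Xi^+K_\C$ (resp.\ $\Xi^-K_\C$) if $\pi$ is an infinite-dimensional highest (resp.\ lowest) weight representation, and $\Xi K_\C$ otherwise.
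\end{cor}

\begin{proof}
Each non-zero $K$-finite vector is analytic and $\Zc(\gf)$-finite, and it generates the module of all $K$-finite vectors.
\end{proof}

\begin{prop}\label{all}
Let $\omega\subseteq\Omega$ be an open convex $\W$-invariant neighborhood of $0$. Then $D(\omega)=D_v$ for some $K$-fixed analytic vector $v$ in a unitary representation.
\end{prop}

\begin{proof}
For $\lambda\in\af^*$, realize the unitary spherical principal series in a subspace of $L^2(K)$. With $\rho$ the half sum of the positive roots, its $K$-fixed vector $v_\lambda$ has the orbit map
$$f_{v_\lambda}(z)(k)=e^{(\rho-i\lambda)(\log a(kz\cdot x_0))}\qquad(z\in\Xi K_\C).$$
For $\omega=\Omega$ take $v=v_\lambda$, which falls under case (4). Otherwise fix a lattice $\Lambda\subset\af^*$ and put $\sigma(\lambda)=\sup_\omega\lambda$. In the Hilbert direct sum over $\Lambda$, let
$$v=\sum_{\lambda\in\Lambda}e^{-\sigma(\lambda)}v_\lambda .$$
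For $Y$ in a compact subset of $\omega$, (\ref{conv}) gives $\|f_{v_\lambda}(\exp iY)\|\le Ce^{\sigma(\lambda)-\eps|\lambda|}$ with some $\eps>0$. So $f_v$ extends to $D(\omega)$.

If $Y\in\Omega$ lies outside the closure of $\omega$, there are $\lambda\in\Lambda$ and $\eps>0$ with $\lambda(Y)>\sigma(\lambda)+\eps$. The same inequality holds with $\Im\log a(k\exp(iY)\cdot x_0)$ in place of $Y$, for all $k$ near $1$. Hence $e^{-\sigma(n\lambda)}\|f_{v_{n\lambda}}(\exp iY)\|\to\infty$ as $n\to\infty$, and $Y\notin\omega_v$. Thus $\omega_v=\omega\ne\Omega$. This excludes cases (1)--(3), in which $D_v\supseteq\Xi K_\C$.
\end{proof}

\begin{rem}
Theorem \ref{A} does not extend to all Fr\'echet representations. A holomorphic function on $X_\C$ which is not regular is a $K$-fixed vector in the right regular representation on $\mathcal O(G_\C)$. Its orbit map is entire, although $\dim V=\infty$.
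\end{rem}

\section{Automorphic forms}\label{auto}

Let $\Gamma<G$ be a lattice, and let $dx$ be the invariant probability measure on $\Gamma\backslash G$. As usual, an automorphic form is a smooth function $\varphi$ on $\Gamma\backslash G$ which is right $K$-finite, $\Zc(\gf)$-finite, and bounded by $C\|g\|^s$ for some $s>0$. Fix such a $\varphi\ne0$.

Put $\|x\|=\inf_{g\in x}\|g\|$ for $x\in\Gamma\backslash G$. Right translation on $L^2(\Gamma\backslash G,\|x\|^{-2s}dx)$ is a Hilbert representation $\pi$, unitary on $K$. By Harish-Chandra \cite[Th.~1]{HC}, $\varphi=\pi(\psi)\varphi$ for some $\psi\in C_c^\infty(G)$. So $\varphi$ is a smooth, $K$-finite and $\Zc(\gf)$-finite vector, hence analytic. The module $V=\U(\gf_\C)\varphi$ is a Harish-Chandra module, and its closure is a Hilbert globalization of $V$. For such globalizations, Simon \cite[Th.~1]{Si} proved that for each $u\in V$ there are $C,M$ with
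\begin{equation}\label{simon}
\|f_u(\exp iY)\|\le C\big(\tfrac\pi2-\varrho(Y)\big)^{-M}\qquad(Y\in\hat\Omega).
\end{equation}

Let $\qf$ and $D_\varphi$ be as in Theorem \ref{mt}. For $z\in D_\varphi$ the vector $f_u(z)$ is smooth, and $d\pi(S)f_u(z)=f_{(\Ad(z^{-1})S)u}(z)$ for $S\in\U(\gf_\C)$. By Sobolev's lemma, evaluating $f_u(z)$ at the base point of $\Gamma\backslash G$ gives a holomorphic extension $\tilde u$ of $u$ to $D_\varphi$. Moreover
\begin{equation}\label{sob}
|\tilde u(z)|\le C\|z\|^{k}\sum_j\|f_{S_ju}(z)\|,
\end{equation}
where $k=\dim G$ and $(S_j)$ is a basis of $\U_k(\gf_\C)$. The functions $\tilde u$ are left $\Gamma$-invariant. The map $u\mapsto\tilde u$ commutes with the right actions of $\gf_\C$ and $K_\C$, and with that of $P^\pm$ if $\qf=\pf^\pm$.

\begin{prop}\label{blow}
Let $(Y',e)$ be a regular pair with $e\notin\qf$, and put $b=\exp(iY')$. Let $O\subseteq G$ be open and non-empty, and let $0<r_0<1$. Then some $\tilde u$, $u\in V$, is unbounded on
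$$\{gb\exp(re)\mid g\in O,\ r_0\le r<1\}.$$
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{alg}(1), there is an eigenvector $u\in V$ of $h=[e,\bar e]$ such that $u_n=e^nu\ne0$ for all $n$. Let $hu=mu$.

The function $\frac\pi2-\varrho(Y'-iy(e-\bar e))$ is concave and positive on $[0,\frac\pi4)$, so it is at least $c(\frac\pi4-y)$. The norms of the outer factors in (\ref{id2}) are bounded by a power of $(1-r)^{-1}$. Combining (\ref{id2}), (\ref{simon}) and (\ref{sob}), and conjugating by $\exp(i\R h)$, we find $C,M>0$ with
\begin{equation}\label{up}
|\tilde u(gb\exp(\zeta e))|\le C\|g\|^M(1-|\zeta|)^{-M}\qquad(g\in G,\ |\zeta|<1).
\end{equation}

Fix $n$ with $\nu:=n+m/2>0$, and put
$$\Phi(g,\zeta)=\tilde u_n(gb\exp(-\zeta\bar e))\qquad(g\in G,\ |\zeta|<1).$$
This function is holomorphic in $\zeta$ and left $\Gamma$-invariant in $g$. Let $k_\vartheta=\exp(-i\vartheta h/2)\in K$. As $u_n$ has $h$-weight $2\nu$, conjugation by $k_\vartheta$ and (\ref{id1}) give
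\begin{align}
|\Phi(gk_\vartheta,r)|&=|\Phi(g,re^{i\vartheta})|,\label{rot}\\
\Phi(ga_t,r)&=(1-r^2)^\nu\,\tilde u_n(gb\exp(re)),\qquad r=\tanh t.\label{flip}
\end{align}
Now $\tilde u_n(gb\exp(\zeta e))$ is the $n$-th derivative in $\zeta$ of the function in (\ref{up}). Cauchy's estimate costs a factor $(1-r)^{-n}$, which is cancelled by the factor $(1-r^2)^n$ in (\ref{flip}). Also $\|a_t\|$ is bounded by a power of $(1-r)^{-1}$. Together with (\ref{rot}) this yields
\begin{equation}\label{up2}
|\Phi(g,\zeta)|\le C_n\|g\|^M(1-|\zeta|)^{-M'},
\end{equation}
where $M'>0$ \emph{does not depend on $n$}.

On the other hand, (\ref{flip}) and our assumption provide $C_n'$ such that, for $r_0\le r<1$, the set
$$A_r=\{x\in\Gamma\backslash G\mid|\Phi(x,r)|\le C_n'(1-r)^\nu\}$$
contains the image of $Oa_t$. By invariance of the measure, $\vol(A_r)\ge\delta$, where $\delta>0$ is the volume of the image of $O$. Let $p_r(x)$ be the proportion of those $\vartheta\in[0,2\pi)$ for which $xk_\vartheta\in A_r$. Then $\int p_r(x)\,dx=\vol(A_r)\ge\delta$.

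Apply the sub-mean value inequality to $\log|\Phi(x,\cdot)|$ on the circle of radius $r$. By (\ref{rot}) and (\ref{up2}),
$$\log|\Phi(x,0)|\le C(x,n)+\big(M'-\nu p_r(x)\big)\log\frac1{1-r}.$$
The real analytic function $\Phi(\cdot,0)=f_{u_n}(b)$ is non-zero by Lemma \ref{low}. So the left side is finite for almost every $x$, and for these $x$ we get $\limsup_{r\to1}p_r(x)\le M'/\nu$. Since $0\le p_r\le1$ and the measure is finite, Fatou's lemma gives $\delta\le M'/\nu$. This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We must show that $\tilde\varphi$ continues across no point of $\partial D_\varphi$. For $\qf=\pf_\C$ there is nothing to prove. In the other cases suppose that it does. Then all $\tilde u$, $u\in V$, continue to one and the same open set.

Let $\qf=0$, so that $D_\varphi=\Xi K_\C$. Shrink that open set to a product of connected sets in a local trivialization of $G_\C\to X_\C$. Proposition \ref{reg} gives a regular pair $(Y',e)$ and a point $g\exp(iY')\exp(e)k$, with $g\in G$ and $k\in K_\C$, such that all $\tilde u$ extend to a fixed neighborhood of this point. Right translation by $k$ permutes the functions $\tilde u$, so we may take $k=1$. This contradicts Proposition \ref{blow}.

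Let $\qf=\pf^\pm$. By Subsection \ref{herm} we reach the same situation with $Y'=0$, $e\in\pf^\mp$ and $k\in K_\C P^\pm$. As $e\notin\qf$, Proposition \ref{blow} again gives a contradiction.
\end{proof}

\begin{problem}
Does Theorem \ref{B} hold without the assumption of moderate growth?
\end{problem}

\end{document}
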